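# Survival probability of a run-and-tumble particle with an arbitrary velocity distribution: exact solution in real time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a run-and-tumble particle near an absorbing wall, with velocities drawn from an arbitrary distribution $W$. De Bruyne, Majumdar and Schehr found the double Laplace transform of its survival probability $S(x,t)$ and inverted it for two-state models. We invert the transform in time for every $W$. Under a local regularity condition we also invert it in space. Both solutions are built from the attracting fixed point of an explicit map of the upper half-plane. For every $W$ with velocities of both signs, we prove that $S(x,t)/S(0,t)$ converges to an explicit function of $x$. For bounded velocities and a drift towards the wall, we find a transition at which the usual $t^{-3/2}$ prefactor changes. Finally, we show that the universal Sparre Andersen form of $S(0,t)$ holds only for symmetric $W$.

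*Keywords:* Run-and-tumble, Survival probability, Wiener–Hopf factorization, Denjoy–Wolff point, Condensation.

## 1 Introduction, model and summary of the main results

### 1.1 Introduction

Brownian motion is the reference point for first-passage problems, because its survival probability near a wall is known at every distance and time. When the drift points towards the wall, this probability decays as $x\,e^{kx}\,t^{-3/2}e^{-\theta t}$, with constants $k,\theta>0$. It is natural to ask how much of this picture persists for active particles, whose velocity is correlated in time.

The simplest such model is the run-and-tumble particle (RTP). Its survival probability is known explicitly when the velocity takes two values [1, 2]. For a symmetric continuous velocity distribution $W$, the survival probability from the wall itself is independent of $W$ [3], as in the Sparre Andersen theorem. For general $W$, De Bruyne, Majumdar and Schehr [4] used Spitzer's formula [5] to express the double Laplace transform of $S(x,t)$ as a contour integral. They carried out the inversion for two-state distributions.

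Two other lines of work are close to ours. In neutron transport, Kuščer and Zweifel [6] solved a time-dependent half-space problem for isotropic scattering, which corresponds to a uniform $W$ without drift. In probability, Kwaśnicki [7, 8] studied Lévy processes with completely monotone jumps. He proved that the Laplace transform of the supremum is completely monotone in time, and obtained eigenfunction expansions under further hypotheses. His main tool is the *spine*, the curve on which the characteristic exponent is real, and we borrow this idea.

At $x=0$ the RTP problem reduces to one for such a Lévy process, so the complete monotonicity of $S(0,t)$ can also be deduced from [7]. For $x>0$ this reduction fails, because the length of a run is correlated with its duration.

In this paper we invert the formula of [4] for general $W$ and derive the late-time behaviour from the result.

### 1.2 The generalized run-and-tumble model

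The particle starts at $x\ge0$ and makes independent runs. Each run has an exponential duration of rate $\gamma$ and an independent velocity $v$ of law $W$, which includes any drift. Let $X(t)$ be the displacement and $M_t=-\min_{\tau\le t}X(\tau)$. Then $S(x,t)=\Pr(M_t\le x)$.

We set $\gamma=1$. Units are restored by $t\to\gamma t$ and $x\to\gamma x$. We exclude only the trivial cases where $W$ is a point mass or $\Pr(v<0)=0$. Averages over $W$ are written $\langle\cdot\rangle$, and $W_0=\Pr(v=0)$. On the upper half-plane $\mathbb C_+$ we define

$$g(w)=\Big\langle\frac1{w-v}\Big\rangle,\qquad \varphi(w)=w\,g(w).\tag{1}$$

**The fixed point.** For $0<\lambda\le1$, the map $f_\lambda=\lambda/g$ sends $\mathbb C_+$ into itself and is not an automorphism. By the Denjoy–Wolff theorem its iterates converge to a point

$$\omega(\lambda)=\lim_{n\to\infty}f_\lambda^{\circ n}(i)\in\mathbb C_+\cup\mathbb R\cup\{\infty\}.\tag{2}$$

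This is the only fixed point that either lies in $\mathbb C_+$, or lies on the boundary and has angular derivative at most 1. Heins' theorem states that pointwise convergence of such maps implies convergence of their Denjoy–Wolff points [9]. Thus $\omega$ is continuous in $\lambda$ and in $W$. The use of Denjoy–Wolff points for equations of this type comes from free probability [9]. A different link between switching processes and free probability appears in [10].

The behaviour of $f_\lambda(w)/w$ at $\infty$ and at $0$ shows that $\omega=\infty$ exactly when $\lambda=1$, and $\omega=0$ exactly when $\lambda\le W_0$. Otherwise $\varphi(\omega)=\lambda$. For $\lambda>W_0$ we put $k(\lambda)=\lambda/\omega(\lambda)=g(\omega(\lambda))$, with $k(1)=0$. We call the open set $\mathcal B=\{\lambda:\omega(\lambda)\in\mathbb C_+\}$ the *bands*.

**Phases and measures.** If $0\le\alpha\le1$ is integrable on $\mathbb R$, there is a unique positive measure $\sigma$ such that [11]

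$$\exp\int\frac{\alpha(\lambda')\,d\lambda'}{\lambda-\lambda'}=1+\int\frac{\sigma(d\lambda')}{\lambda-\lambda'},\qquad\lambda\in\mathbb C_+.\tag{3}$$

We call $\sigma$ the measure with phase $\alpha$. On any open interval where $\alpha$ is continuous, $\sigma$ is absolutely continuous (Appendix A), with density

$$\frac{\sin\pi\alpha(\lambda)}{\pi}\,\exp\Big(\mathrm{p.v.}\!\int\frac{\alpha(\lambda')\,d\lambda'}{\lambda-\lambda'}\Big).\tag{4}$$

### 1.3 Summary of the main results

**Result 1: real time, for every $W$.** For $u>0$, with arguments taken in $[0,\pi]$, let

$$\pi\alpha_u(\lambda)=\begin{cases}\arg\big[1-g(\lambda/u+i0)/u\big],&\lambda<0,\\ \arg\big[u\,\omega(\lambda)-\lambda\big],&0<\lambda<1,\\ 0,&\lambda>1.\end{cases}\tag{5}$$

Let $\pi\alpha_\infty=\arg\omega$ on $(0,1)$, with $\arg0=\pi$, and $\alpha_\infty=0$ elsewhere. Let $\sigma_u$ and $\nu$ be the measures with phases $\alpha_u$ and $\alpha_\infty$. Then

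$$u\int_0^\infty e^{-ux}S(x,t)\,dx=\int e^{-(1-\lambda)t}\,\sigma_u(d\lambda),\tag{6}$$

$$S(0,t)=\int_{(0,1]}e^{-(1-\lambda)t}\,\nu(d\lambda).\tag{7}$$

The measure $\nu$ consists of the density (4) on $\mathcal B$ and of possible atoms at $W_0$ and $1$.

**Result 2: real space and real time.** Put $\xi_\lambda(v)=\frac1\pi|\arg(\lambda-\varphi(v+i0))|$. For $\lambda\in\mathcal B$ or $\lambda\ge1$, and for $v<0$, define

$$B_\lambda(u)=\exp\int_{-\infty}^0\frac{\lambda\,\xi_\lambda(v')\,dv'}{|v'|\,(\lambda+u|v'|)}=1+\int\frac{m_\lambda(dz)}{u+z},\tag{8}$$

$$P_v(u)=\exp\Big(-\frac1\pi\int_0^1\frac{\arg(\omega(\lambda)-v)}{\lambda+u|v|}\,d\lambda\Big)=1-\int\frac{n_v(dz)}{u+z}.\tag{9}$$

In the variable $z=\lambda/|v'|$, respectively $z=\lambda/|v|$, these are the exponential representations of a Stieltjes function and of a complete Bernstein function [12]. Hence $m_\lambda$ and $n_v$ are positive measures on $[0,\infty)$, given by Stieltjes inversion, and $\int n_v(dz)/z\le1$.

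Let $e_k(x)=\operatorname{Im}(ke^{kx})/\operatorname{Im}k$, which is $(1+kx)e^{kx}$ for real $k$. With $k=k(\lambda)$ and $\kappa=g(v+i0)$, set

$$\begin{aligned}h_\lambda(x)&=e_k(x)+\int m_\lambda(dz)\int_0^xe^{-z(x-y)}e_k(y)\,dy,\\ K_v(x)&=e_\kappa(x)-\int n_v(dz)\int_0^xe^{-z(x-y)}e_\kappa(y)\,dy.\end{aligned}\tag{10}$$

Suppose that $g$ is bounded in $\mathbb C_+$ near every point of $(-R,0]$, where $0<R\le\infty$. Then, for $0\le x<Rt$,

$$\boxed{\;S(x,t)=\int_{(0,1]}e^{-(1-\lambda)t}\,h_\lambda(x)\,\nu(d\lambda)+e^{-t}\int_{-x/t}^0K_v(x+vt)\,W(dv).\;}\tag{11}$$

The hypothesis holds whenever $W$ has a locally Hölder density, possibly zero, on a neighbourhood of $(-R,0]$. For Gaussian or Cauchy velocities with any drift, for example, (11) holds for all $x\geq 0$ and $t>0$. The second term involves only the velocities too slow to reach the wall in one run. It is $O(e^{-t}/t)$ at fixed $x$.

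**Result 3: long-time limit.** Assume only that $\Pr(v>0)>0$, and let $b\le\infty$ be the top of the support of $W$. Define

$$\lambda_*=\min_{b\le w\le\infty}\varphi(w)=\varphi(w_*),\qquad\text{where }\varphi(\infty)=1.\tag{12}$$

Then $t^{-1}\ln S(x,t)\to-(1-\lambda_*)$, and for every $x\ge0$

$$\lim_{t\to\infty}\frac{S(x,t)}{S(0,t)}=h_{\lambda_*}(x).\tag{13}$$

Here $h_{\lambda_*}$ is given by (8) and (10), with $k=\lambda_*/w_*$ if $\lambda_*<1$ and $k=0$ otherwise. No moment, tail or regularity condition is needed.

**Result 4: a transition in the decay.** Let $\langle v\rangle<0$ and $0<b<\infty$, and put $\Delta=-\langle v/(b-v)^2\rangle\in[-\infty,\infty)$. If $\Delta<0$, then $w_*>b$ and we assume nothing more. If $\Delta\ge0$, then $w_*=b$ and we assume that $W$ has a density near $b$ with

$$W(v)\simeq C\,(b-v)^{\rho-1},\qquad v\uparrow b,\tag{14}$$

where $C>0$ and necessarily $\rho>2$. Then, as $t\to\infty$,

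$$S(x,t)\simeq\mathcal A\,H_*\,h_{\lambda_*}(x)\,\frac{e^{-(1-\lambda_*)t}}{t^{1+\beta}},\qquad H_*=\exp\int_0^{\lambda_*}\frac{\alpha_\infty(\lambda)}{\lambda_*-\lambda}\,d\lambda,\tag{15}$$

with the following constants.

| Regime | $\beta$ | $\mathcal A$ |
|---|---|---|
| $\Delta<0$, or $\Delta=0$ with $\rho>3$ | $1/2$ | $1/(2w_*\sqrt{\pi J})$, with $J=\langle v/(w_*-v)^3\rangle$ |
| $\Delta=0$ with $2<\rho<3$ | $1/(\rho-1)$ | $\Gamma(1+\beta)\sin(\pi\beta)/(\pi bJ^\beta)$, with $J=\pi bC/\sin\pi\rho$ |
| $\Delta>0$ | $\rho-1$ | $C\,\Gamma(\rho)/\Delta^\rho$ |

We call the last regime *condensed*, by analogy with the transition in the position distribution of a free RTP [13, 14]. Related regimes are known for discrete-time random walks [15].

**Result 5: a converse of universality.** The formula $S(0,t)=\frac12e^{-t/2}[I_0(t/2)+I_1(t/2)]$ of [3] holds on some time interval if and only if $W$ is symmetric and $W_0=0$.

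Sections 2 and 3 prove Results 1 and 2. Section 4 treats the long-time limit. Section 5 contains Result 5 and two examples, and section 6 concludes. Two technical steps are left to the appendices.

## 2 Survival probability in real time for an arbitrary velocity distribution

### 2.1 Mapping to a random walk

For $\lambda>1$ let

$$H_u(\lambda)=1+\int_0^\infty e^{-(\lambda-1)t}\,\mathbb E\,e^{-uM_t}\,dt.\tag{16}$$

Note that $\mathbb Ee^{-uM_t}$ is the left side of (6). Let $Y_n$ be the random walk with steps $v\tau$, where $\tau$ is a unit exponential variable, and let $Y_0=0$. As in [3, 4], we sum over the number of runs and rescale their durations by $\lambda$. Spitzer's identity [5] then gives

$$H_u(\lambda)=\sum_{n\ge0}\lambda^{-n}\,\mathbb E\,e^{(u/\lambda)\min_{j\le n}Y_j}=\exp\sum_{n\ge1}\frac{\lambda^{-n}}n\,\mathbb E\,e^{(u/\lambda)\min(Y_n,0)}.\tag{17}$$

This is the main formula of [4] in series form.

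Suppose first that $W$ has finitely many nonzero values $v_1<\dots<v_r$, with weights $c_j$, and possibly an atom at $0$. Let $r_-$ of these values be negative. Then $\varphi(w)=1+\sum_jc_jv_j/(w-v_j)$, and

$$\lambda-\varphi(w)=(\lambda-1)\prod_{i=1}^r\frac{w-w_i(\lambda)}{w-v_i},\tag{18}$$

where the $w_i$ are the roots of $\varphi=\lambda$. For $\lambda>1$, the signs of the residues show that all roots are real and simple. There are $r_-$ negative roots, with $\varphi'>0$. The others are positive, with $\varphi'<0$.

Let $L_-(z)=\exp\sum_n\frac{\lambda^{-n}}n(\mathbb Ee^{z\min(Y_n,0)}-1)$, and define $L_+$ in the same way with $\max$. The functions $L_-$ and $1/L_-$ are bounded and analytic for $\operatorname{Re}z>0$, and $L_+$ and $1/L_+$ are so for $\operatorname{Re}z<0$. On the imaginary axis $\mathbb Ee^{zY_1}=\varphi(1/z)$, so

$$L_-L_+=\frac{\lambda-1}{\lambda-\varphi(1/z)}=\prod_i\frac{1-zv_i}{1-zw_i}.$$

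By Liouville's theorem, $L_-$ is the product over the negative $v_j$ and $w_i$. Hence

$$H_u(\lambda)=\frac\lambda{\lambda-1}\,\frac{\prod_{v_j<0}(\lambda-uv_j)}{\prod_{w_i<0}(\lambda-uw_i(\lambda))}.\tag{19}$$

### 2.2 Continuation to complex $\lambda$

For nonreal $\lambda$, no root is real. When $\lambda$ enters $\mathbb C_+$ from $(1,\infty)$, the $r_-$ negative roots therefore move into $\mathbb C_+$ and stay there, while the others stay in the lower half-plane. We call them the *upper* and *lower* roots. Formula (19) continues to $\mathbb C_+$ as a product over the upper roots.

The key observation is the identity

$$\lambda-uw_i=w_i\,\big(g(w_i)-u\big).\tag{20}$$

For an upper root, the two factors have arguments in $(0,\pi)$ and $(-\pi,0)$. So $\lambda-uw_i$ never lies on $(-\infty,0]$, and its principal argument is the sum of these two arguments. Taking principal logarithms in (19), we see that $\ln H_u$ is analytic in $\mathbb C_+$, has bounded imaginary part, and vanishes at infinity. It is thus determined by its boundary phase.

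Outside a finite set of real $\lambda$, all roots are simple. The limits of the upper roots are then the roots in $\mathbb C_+$ and the real roots with $\varphi'>0$. At a real root,

$$\varphi'(w)=\frac\lambda w\,\big(1-f_\lambda'(w)\big).$$

Hence, for $0<\lambda<1$, a simple real root equals $\omega(\lambda)$ exactly when $w\varphi'(w)>0$. We now compute the phase of (19) in each range of $\lambda$.

*Case $\lambda>1$.* The phase is zero.

*Case $0<\lambda<1$.* The prefactor contributes $-\pi$, and the negative $v_j$ and $w_i$ contribute nothing. Any other upper root is nonreal, or positive with $\varphi'>0$, so it equals $\omega$. Conversely, a nonreal or positive $\omega$ is an upper root. Its factor has argument $\arg(u\omega-\lambda)-\pi$. For $\omega>\lambda/u$ this value is $-\pi$ rather than $+\pi$, by (20), because $\arg w_i\to0$. The total phase is therefore $-\arg(u\omega-\lambda)$. If $\omega\le0$, the total is $-\pi$, which is the same expression.

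*Case $\lambda<0$.* Now $\lambda/g$ maps $\mathbb C_+$ to the lower half-plane, so all roots are real. Also $f_\lambda'<0$, so the upper roots are the negative ones. They interlace as $v_1<w_1<\dots<v_{r_-}<w_{r_-}<0$.

The prefactor has phase zero. By (20), each negative factor in the two products has argument $+\pi$. The total phase is thus $-\pi$ if $\lambda/u$ lies in some $(v_j,w_j)$, and zero otherwise. The first case occurs exactly when $\varphi(\lambda/u)<\lambda$, that is, when

$$A_u(\lambda):=1-\frac{g(\lambda/u)}u=1-\frac{\varphi(\lambda/u)}\lambda$$

is negative.

In all three cases the phase is $-\pi\alpha_u$. Poisson's formula gives

$$H_u(\lambda)=\exp\int\frac{\alpha_u(\lambda')\,d\lambda'}{\lambda-\lambda'}.\tag{21}$$

### 2.3 Passage to an arbitrary distribution

Replace $v$ by finite-valued functions $v_N\to v$ that have the same sign as $v$ and vanish only when $v$ does. Then $g_N\to g$. With the same run durations, $M_t^{(N)}\to M_t$ almost surely. So the left side of (21) converges for $\lambda>1$.

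On $(0,1)$, Heins' theorem gives $\alpha_u^{(N)}\to\alpha_u$, except where $u\omega(\lambda)=\lambda$. At such points $g(\lambda/u+i0)=u$, so they form a null set by Privalov's uniqueness theorem [16].

On $(-\infty,0)$, $\pi\alpha_u$ is the boundary phase of $A_u=1-\langle(\lambda-uv)^{-1}\rangle$. This function maps $\mathbb C_+$ into itself. The argument of such a map is the Poisson integral of its boundary phase, so pointwise convergence of the maps implies weak-$*$ convergence of the phases. Since $A_u(iy)\simeq1-1/(iy)$ at infinity, each phase has integral $\pi$. This bounds the contribution of large $|\lambda'|$ uniformly in $N$.

Thus (21) holds for every $W$. Comparing (3) with (16) gives (6), and shows that $\sigma_u$ has mass 1.

Now let $u\to\infty$. Then $\mathbb Ee^{-uM_t}\to S(0,t)$, and $\alpha_u\to\alpha_\infty$ on $(0,1)$. Also $A_u\to1-W_0/\lambda$, whose phase vanishes for $\lambda<0$. So (21) holds for $u=\infty$ as well.

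There is no atom of $\nu$ at $0$, because $|H_\infty(iy)|\le1$. This proves (7). The phase $\alpha_\infty$ is continuous on $(0,W_0)$ and on $(W_0,1)$, and there it equals $0$ or $1$ outside $\mathcal B$. Together with (4), this completes the proof of Result 1.

## 3 Survival probability in real space

The Laplace transform of $e_k$ is $u/|u-k|^2$. For large $u$ we therefore have

$$u\int_0^\infty e^{-ux}h_\lambda(x)\,dx=\hat h_\lambda(u):=\frac{u^2B_\lambda(u)}{|u-k(\lambda)|^2}.$$

We shall recognize this function, and its analogue for $K_v$, inside $\sigma_u$.

### 3.1 The range $\lambda>0$

Let $\lambda_1\ge W_0$, and suppose that $|k|<u$ on $(\lambda_1,1]$. We claim that

$$\sigma_u(d\lambda)=\hat h_\lambda(u)\,\nu(d\lambda)\quad\text{on }(\lambda_1,1].\tag{22}$$

Since $u\omega-\lambda=\omega(u-k)\ne0$, both phases are continuous on $(\lambda_1,1)$. Both measures thus have densities there, which vanish outside $\mathcal B$.

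Take $\lambda\in\mathcal B$, and first let $W$ have finitely many values. There is a real root between any two consecutive poles of the same sign. Together with $\omega$ and $\bar\omega$, these exhaust the roots. In (19) and in its limit $u\to\infty$, only the factor containing $\omega$ is nonreal. Therefore

$$\frac{\operatorname{Im}H_u(\lambda+i0)}{\operatorname{Im}H_\infty(\lambda+i0)}=\frac{u^2|\omega|^2}{|\lambda-u\omega|^2}\;\frac{\prod_{v_j<0}\big(1+\lambda/(u|v_j|)\big)}{\prod_{w_i<0}\big(1+\lambda/(u|w_i|)\big)}.$$

The function $\xi_\lambda$ is the indicator of the intervals running from each pole, away from the origin, to the next real root or to infinity. So the last ratio is $B_\lambda(u)$, and the whole expression is $\hat h_\lambda(u)$. The same computation gives $H_u/H_\infty=B_\lambda(u)$ for $\lambda>1$. Appendix B extends both identities to arbitrary $W$ and shows that $B_\lambda(u)$ is finite.

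It remains to treat the atom at $1$. If $\Pr(v>0)=0$, absorption is certain and both atoms vanish.

Otherwise $\mathcal B$ is not empty. If it were, $\alpha_\infty$ would be constantly $0$ or $1$ on $(W_0,1)$, whereas $\int\alpha_\infty=S(0,0)=\Pr(v\ge0)$ lies strictly between $W_0$ and $1$. Now $\xi_\lambda(v)$ is nonincreasing in $\lambda$. At each $\lambda$ it is continuous for almost every $v$, again by Privalov's theorem. By dominated convergence, $B_\lambda(u)$ is finite and continuous in $\lambda$ to the right of any point of $\mathcal B$. Letting $\lambda\downarrow1$ in $(\lambda-1)H_u=B_\lambda(u)\,(\lambda-1)H_\infty$ completes the proof of (22).

### 3.2 The range $\lambda<0$

The phases of $H_u$ and $A_u$ cancel on the negative axis, so their product is analytic across it. We claim that

$$(H_uA_u)(uv)=P_v(u),\qquad v<0.\tag{23}$$

For finitely many velocities, (18) and (19) show that the left side is the value at $\lambda=uv$ of

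$$\prod_{\text{lower}}\big(w_i(\lambda)-v\big)\Big/\prod_{v_j>0}(v_j-v).$$

Fix $v<0$ and regard this as a function of $\lambda\in\mathbb C_+$. It tends to 1 at infinity, and each factor in its numerator lies in the lower half-plane.

For $\lambda<0$ and $\lambda>1$ the lower roots are positive, so the boundary phase vanishes. For $0<\lambda<1$, a lower root can be nonreal or negative only if it is $\bar\omega$, and $\bar\omega$ is a lower root whenever it is nonreal or negative. The phase is therefore $-\arg(\omega-v)$, and Poisson's formula gives (23).

Both sides of (23) converge under the approximation of section 2.3. For the right side, note that $\omega(\lambda)=v$ for at most one $\lambda$. So (23) holds for every $W$.

### 3.3 Inversion with respect to $u$

Assume the hypothesis of Result 2, and fix $0<\varepsilon<R$. Then $W_0=0$, and $W$ has the bounded density $-\operatorname{Im}g(v+i0)/\pi$ on $[-\varepsilon,0]$.

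Choose $G$ such that $|g|\le G$ near $[-\varepsilon,0]$ and $|k|\le G$ on $(0,1]$. This is possible because $k=g(\omega)$ is bounded for small $|\omega|$, while $|k|\le1/|\omega|$ always.

Let $u>2G$. Then (22) holds on all of $(0,1]$. Near $[-u\varepsilon,0]$ we have $|A_u-1|\le1/2$. By (23), $H_u$ is locally bounded near $[-u\varepsilon,0)$, so $\sigma_u$ has the density $-\operatorname{Im}H_u/\pi$ there. With $\lambda=uv$, this reads

$$\sigma_u(d\lambda)=\frac{u^2P_v(u)}{|u-g(v+i0)|^2}\,W(dv).\tag{24}$$

There is no atom at $0$. Indeed $\alpha_u\le1/6$ on $(-u\varepsilon,0)$, so $|H_u(iy)|=O(y^{-1/6})$ as $y\downarrow0$. The range $\lambda<-u\varepsilon$ contributes at most $e^{-u\varepsilon t}$ to (6). Hence

$$\mathbb Ee^{-uM_t}=\int e^{-(1-\lambda)t}\hat h_\lambda(u)\,\nu(d\lambda)+e^{-t}\int_{-\varepsilon}^0\frac{e^{uvt}\,u^2P_v(u)}{|u-g(v+i0)|^2}\,W(dv)+O(e^{-u\varepsilon t}).\tag{25}$$

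Let $F(x)$ be the right side of (11), with the lower limit $-x/t$ replaced by $\max(-x/t,-\varepsilon)$. The power series of $e_k$ gives $|e_k(x)|\le(1+|k|x)e^{|k|x}$. So, for a fixed $u_0>2G$,

$$|K_v(x)|\le2(1+Gx)e^{Gx},\qquad|h_\lambda(x)|\le(1+Gx)\,e^{(G+u_0)x}B_\lambda(u_0).$$

Moreover $B_\lambda(u_0)\le\frac94\hat h_\lambda(u_0)$, which is $\nu$-integrable by (22). Thus $F$ is continuous and exponentially bounded. By Fubini's theorem, the two integrals in (25) sum to $u\int_0^\infty e^{-ux}F(x)\,dx$ for large $u$.

The Laplace transform of $S(\cdot,t)-F$ is therefore $O(e^{-u\varepsilon t})$ as $u\to+\infty$. The bounded moments theorem [17] states that an integrable $\psi$ on $[0,L]$ vanishes almost everywhere if $\int_0^Le^{ny}\psi(y)\,dy$ is bounded in $n\in\mathbb N$. We apply it with $L=\varepsilon t$ and $y=L-x$. Since $S(\cdot,t)$ is right-continuous, we obtain $S=F$ on $[0,\varepsilon t)$. Letting $\varepsilon\uparrow R$ proves Result 2.

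## 4 Long-time limit of the survival probability

### 4.1 Dependence on the starting point

Comparing (17) and (21) at $u=\infty$ gives

$$\Pr(Y_n\ge0)=n\int_0^1\lambda^{n-1}\alpha_\infty(\lambda)\,d\lambda.\tag{26}$$

Cramér's theorem, which needs no moment assumption [18], states that $\Pr(Y_n\ge0)^{1/n}\to\inf_{z\ge0}\mathbb Ee^{zY_1}$. This infimum is $\lambda_*$. So $\lambda_*$ is the top of the essential support of $\alpha_\infty$.

It is also the top of the support of $\nu$. Indeed, by (3), $\alpha_\infty$ vanishes on a right half-line exactly when $\nu$ does. This gives the decay rate at $x=0$.

If $\lambda_*<1$, the strict convexity of $z\mapsto\varphi(1/z)$ shows that each $\lambda\in(\lambda_*,1)$ has a root in $(w_*,\infty)$ with $\varphi'>0$. This root is $\omega(\lambda)$. By continuity, $\omega(\lambda_*)=w_*$.

Choose $\lambda_1\in\mathcal B$. Then $\lambda_1<\lambda_*$, because $\mathcal B$ is open and $\alpha_\infty>0$ on it. For $u>\max_{[\lambda_1,1]}|k|$, equations (6) and (22) give

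$$\mathbb Ee^{-uM_t}=\int_{(\lambda_1,1]}\hat h_\lambda(u)\,e^{-(1-\lambda)t}\,\nu(d\lambda)+O\big(e^{-(1-\lambda_1)t}\big).$$

The probability measures $e^{-(1-\lambda)t}\nu(d\lambda)/S(0,t)$ concentrate at $\lambda_*$, and the error term is $o(S(0,t))$. Since $\hat h_\lambda(u)$ is continuous on $[\lambda_1,1]$,

$$\frac{\mathbb Ee^{-uM_t}}{S(0,t)}\to\hat h_{\lambda_*}(u)\quad\text{for all large }u.$$

The function $S(x,t)$ is nondecreasing in $x$, and $h_{\lambda_*}$ is continuous with $h_{\lambda_*}(0)=1$. The extended continuity theorem for Laplace transforms [19] now gives (13), which proves Result 3.

### 4.2 From the phase to the decay

We next show that, for $c,\beta>0$,

$$\alpha_\infty(\lambda_*-\varepsilon)\simeq c\,\varepsilon^\beta\quad\Longrightarrow\quad S(0,t)\simeq c\,\Gamma(1+\beta)\,H_*\,t^{-1-\beta}e^{-(1-\lambda_*)t}.\tag{27}$$

Put $a_n=\lambda_*^{-n}\int\lambda^{n-1}\alpha_\infty\,d\lambda$. Then $a_n\simeq c\,\Gamma(1+\beta)\lambda_*^\beta n^{-1-\beta}$ and $\exp\sum_{n\ge1}a_n=H_*$. Write $H_\infty=\sum_nq_n\lambda^{-n}$, so that

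$$\sum_{n\ge0}q_n\lambda_*^{-n}z^n=\exp\sum_{n\ge1}a_nz^n.$$

When $a_n$ is regularly varying with index below $-1$, the coefficients of the right side are asymptotic to $a_n\exp\sum_ja_j$ [20]. Thus $q_n\simeq H_*\lambda_*^na_n$.

Finally, $S(0,t)=e^{-t}\sum_nq_{n+1}t^n/n!$. Up to the factor $\lambda_*e^{-(1-\lambda_*)t}$, this is the average of $\lambda_*^{-n-1}q_{n+1}$ over a Poisson variable $n$ of mean $\lambda_*t$. Concentration of this variable gives (27).

Under the hypotheses of Result 4, $\varphi(1/z)$ is strictly convex on $[0,1/b]$. Its slope is $\langle v\rangle<0$ at $z=0$ and $-b^2\Delta$ at $z=1/b$. So $\lambda_*<1$, and $w_*>b$ exactly when $\Delta<0$. It remains to find $\omega(\lambda_*-\varepsilon)$ for small $\varepsilon$.

### 4.3 Regular and critical regimes, $\Delta\le0$

Here $\langle v/(w_*-v)^2\rangle=0$, so

$$\varphi(w)-\lambda_*=(w-w_*)^2\Big\langle\frac v{(w-v)(w_*-v)^2}\Big\rangle.$$

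Let $w\to w_*$ in a sector $|\arg(w-w_*)|\le\pi-\delta$.

- If $\Delta<0$ or $\rho>3$, dominated convergence shows that the average tends to $J=\langle v^2/(w_*-v)^3\rangle/w_*>0$. This equals the value of $J$ in the table.
- If $\Delta=0$ and $2<\rho<3$, rescaling $b-v$ by $|w-b|$ shows that the average is asymptotic to $bC\int_0^\infty y^{\rho-3}dy/(y+w-b)=J(w-b)^{\rho-3}$.

In both cases $\varphi(w)-\lambda_*\simeq J(w-w_*)^{1/\beta}$, uniformly in the sector. By Hurwitz's theorem, the equation $\varphi=\lambda_*-\varepsilon$ has a root

$$w_*+(\varepsilon/J)^\beta\big(e^{i\pi\beta}+o(1)\big).$$

This root lies in $\mathbb C_+$, so it is $\omega$. Hence (27) holds with $c=\sin(\pi\beta)/(\pi w_*J^\beta)$. With (13), this gives the first two rows of the table.

### 4.4 Condensed regime, $\Delta>0$

As $\varepsilon\downarrow0$, $\omega(\lambda_*-\varepsilon)\to b$. For small $\varepsilon$ this point is nonreal. A real $\omega\ge b$ would give $\varphi(\omega)\ge\lambda_*$. A real $\omega<b$ would require $\operatorname{Im}g(\omega+i0)=0$, contrary to (14).

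Write $\omega=b-\ell+i\eta$. The conditions $\operatorname{Im}\varphi(\omega)=0$ and $\varphi(\omega)-\varphi(b)=-\varepsilon$ read

$$\Big\langle\frac v{|\omega-v|^2}\Big\rangle=0,\qquad(\omega-b)\Big\langle\frac v{(\omega-v)(b-v)}\Big\rangle=\varepsilon.\tag{28}$$

In the first average, the negative velocities give a bounded contribution, and hence so do the positive ones. By the Cauchy–Schwarz inequality, the velocities within $\delta$ of $b$ then contribute to the second average an amount that vanishes with $\delta$, uniformly in $\varepsilon$. The second average therefore tends to $-\Delta$. It follows that $\ell\simeq\varepsilon/\Delta$ and $\eta=o(\ell)$.

Now split the first average according to whether $|v-(b-\ell)|$ exceeds $\delta\ell$.

- Outside this window, $|\omega-v|\ge(b-v)\,\delta/(1+\delta)$. By dominated convergence, the contribution tends to $-\Delta$.
- Inside it, (14) and $\eta=o(\ell)$ give the contribution $(1+O(\delta)+o(1))\,\pi bC\ell^{\rho-1}/\eta$.

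Letting $\delta\to0$ gives $\eta\simeq\pi bC\ell^{\rho-1}/\Delta$. Hence

$$\alpha_\infty(\lambda_*-\varepsilon)\simeq\frac\eta{\pi b}\simeq\frac{C\,\varepsilon^{\rho-1}}{\Delta^\rho}.$$

Together with (27) and (13), this completes the proof of Result 4.

## 5 Applications

### 5.1 A converse of Sparre Andersen universality

Let $W$ be symmetric with $W_0=0$. Then $f_\lambda$ commutes with $w\mapsto-\bar w$, so by uniqueness $\omega$ is purely imaginary. Thus $\alpha_\infty=1/2$ on $(0,1)$, and (4) gives $\nu(d\lambda)=\pi^{-1}\sqrt{\lambda/(1-\lambda)}\,d\lambda$. Equation (7) becomes the Bessel formula of [3].

Conversely, suppose that this formula holds on a time interval. By (7), $S(0,t)$ is entire in $t$, so the formula holds at all times. This fixes $H_\infty$, and hence $\alpha_\infty=1/2$ almost everywhere on $(0,1)$. It follows that $W_0=0$ and, by continuity, that $\omega(\lambda)$ is purely imaginary for every $\lambda\in(0,1)$.

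Since $\varphi(\omega)=\lambda$, these points fill a segment of the imaginary axis on which $\varphi$ is real. On that segment $\langle w/(w-v)\rangle=\langle w/(w+v)\rangle$, and by analyticity this holds throughout $\mathbb C_+$. So $W$ and its mirror image have the same Cauchy transform, and they coincide. This proves Result 5.

### 5.2 The two-state particle

As a check, take $v=\mu\pm1$ with equal weights and $-1<\mu<0$. Put $c=\sqrt{1-\mu^2}$. The equation $\varphi(\omega)=\lambda$ becomes

$$(1-\lambda)\,\omega^2-\mu(1-2\lambda)\,\omega+\lambda c^2=0.$$

There is a single band, $|2\lambda-1|<c$, on which $B_\lambda(u)=1+\lambda/(u(1-\mu))$. We find

$$\lambda_*=\frac{1+c}2,\qquad w_*=\frac{|\mu|c}{1-c},\qquad J=\frac{(1-c)^2}{4c},\qquad H_*=\frac{(1+c)(1-\mu)}{(1-c)\,w_*}.$$

Equation (15) then gives

$$S(x,t)\simeq\frac{\sqrt c\;e^{-\mu x/(2c)}}{\sqrt\pi\,(1-c)(1+\mu)}\Big[1+\frac x2\Big(\frac1c+\frac1{1-\mu}\Big)\Big]\frac{e^{-(1-c)t/2}}{t^{3/2}}.$$

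After $t\to2t$ and $x\to2x$, which corresponds to $\gamma=2$, this is the average of the two late-time expressions found in [4].

### 5.3 An isotropic particle in $d$ dimensions

Consider a particle of unit speed that picks a uniform direction in $\mathbb R^d$ at each tumble, with $d\ge2$. Let a drift $\mu\in(-1,0)$ push it towards an absorbing hyperplane. The normal velocity is $v=\mu+\cos\vartheta$, whose density is smooth inside its support. So (11) holds for $x<(1-\mu)t$, and $S=1$ for larger $x$.

Here $b=1+\mu$ and $\rho=(d-1)/2$. The variable $(b-v)/2$ has the law $\mathrm{Beta}(\rho,\rho)$. For $d\le5$ we have $\Delta=-\infty$, so the prefactor is always $t^{-3/2}$. For $d>5$,

$$\Big\langle\frac1{b-v}\Big\rangle=\frac{d-2}{d-3},\qquad\Delta=\frac{d-2}{d-3}-(1+\mu)\,\frac{d-2}{d-5}.$$

The transition therefore occurs at $\mu_c=-2/(d-3)$. For $\mu>\mu_c$ the prefactor is $t^{-3/2}$. For $-1<\mu<\mu_c$,

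$$S(x,t)\propto h_{\lambda_*}(x)\;t^{-(d-1)/2}\exp\Big[-\Big(1-(1+\mu)\frac{d-2}{d-3}\Big)t\Big].$$

At $\mu=\mu_c$ the prefactor is $t^{-5/3}$ for $d=6$, and $t^{-3/2}$ for $d\ge8$. The threshold $d=5$ is the one found in [13] for the position of the free particle.

## 6 Summary and conclusion

The Laplace-space solution of [4] can be inverted in time for every velocity distribution, using the fixed point $\omega(\lambda)$. This yields $S(0,t)$ exactly and, for velocities of both signs, the late-time profile in $x$ with no further assumption. It also gives the amplitudes on both sides of a transition in the decay, and shows that symmetry is necessary for the universal law.

Two cases remain open. The pointwise formula (11) requires $g$ to be locally bounded on $(-R,0]$. In particular it does not cover an atom at zero velocity, although Results 1 and 3 do. We have also not treated the marginal case $\Delta=0$, $\rho=3$ of Result 4.

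## Appendix A. Absolute continuity for a continuous phase

Let $H$ be the function (3), and let $\alpha$ be continuous near $\lambda_0$. Choose an interval $I$ around $\lambda_0$ on which $|\alpha-\alpha(\lambda_0)|<1/8$. Near $\lambda_0$, $H$ is a bounded function times

$$E(\lambda)=\exp\int_I\frac{\alpha(\lambda')-\alpha(\lambda_0)}{\lambda-\lambda'}\,d\lambda'.$$

Since $|\arg E|\le\pi/8$, the function $E^4$ has nonnegative real part. By Smirnov's theorem [16], the integrals of $|E^4|^{1/2}$ along bounded horizontal segments stay bounded as these approach the real axis. So $H(\cdot+iy)$ is bounded in $L^2$ near $\lambda_0$ as $y\downarrow0$.

Stieltjes inversion then shows that $\sigma$ is absolutely continuous there, with density $-\operatorname{Im}H(\lambda+i0)/\pi$. This is (4).

## Appendix B. Convergence of the quantities in section 3.1

We use the approximations $v_N$ of section 2.3.

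If $\lambda\in\mathcal B$, Schwarz's lemma gives $|f_\lambda'(\omega)|<1$, so $\omega$ is a simple root. By Rouché's theorem, $\omega_N$ and $\omega$ extend analytically to a fixed neighbourhood of $\lambda$, where $\omega_N\to\omega$ uniformly. The phases thus converge in $C^1$ near $\lambda$. Combined with section 2.3, this gives convergence of the boundary values $H^{(N)}_u(\lambda+i0)$ and $H^{(N)}_\infty(\lambda+i0)$.

It remains to show that $B_\lambda^{(N)}(u)\to B_\lambda(u)<\infty$, for $\lambda\in\mathcal B$ and for $\lambda>1$. Define

$$Q(w)=\frac{\lambda-\varphi(w)}{(w-\omega)(w-\bar\omega)}\quad(\lambda\in\mathcal B),\qquad Q(w)=\lambda-\varphi(w)\quad(\lambda>1),$$

and define $Q_N$ in the same way. We have $Q_N(0)>0$. On each side of the origin, the poles and zeros of $Q_N$ alternate, starting with a pole. This has two consequences.

First, $wQ_N(w)$ maps $\mathbb C_+$ into itself, with boundary phase $\pi(1-\xi^{(N)}_\lambda)$ on the negative axis. Since $Q_N\to Q$, we get $\xi_\lambda^{(N)}\to\xi_\lambda$ weak-$*$ there.

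Second, integrating over each interval from a pole to the next zero gives

$$\ln\Big|\frac{Q_N(0)}{Q_N(iy)}\Big|=\int_{\mathbb R}\frac{y^2\,\xi_\lambda^{(N)}(v)}{|v|\,(v^2+y^2)}\,dv\;\ge\;\frac12\int_{|v|<y}\xi_\lambda^{(N)}(v)\,\frac{dv}{|v|}.$$

All the approximations have the same atom $W_0<\lambda$. Hence $Q_N(0)\to Q(0):=\lim_{y\downarrow0}Q(iy)>0$. The left side therefore tends to zero when $N\to\infty$ and then $y\downarrow0$.

So small velocities contribute to (8) an amount that is uniformly small in $N$. Away from $v=0$ the kernel of (8) is integrable, and weak-$*$ convergence applies. This proves both the convergence and the finiteness.
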